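\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LW}{\mathrm{LW}}

\title{The Optimal Competitive Ratio of Truthful AdWords
and Implications for Clinching with Online Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Search advertising is sold online, to bidders who have budgets and who report
their values strategically. Goel, Mirrokni, and Paes Leme (SODA'13) showed that
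adaptive clinching is truthful, Pareto optimal, and implementable online when
all arriving goods are identical. They conjectured that their result extends to
matching constraints and to sponsored search with multiple slots. We disprove
the conjecture in both settings, even if payments may be deferred.

We then determine how much efficiency a truthful online mechanism can retain.
For $n$ pay-per-click bidders, the optimal competitive ratio for liquid welfare
is $(\frac12+o(1))\sqrt n$. The upper bound is deterministic and allows
arbitrary budgets, click-through rates, and polymatroid constraints. It uses per-bidder targets that resemble
the state-dependent clinching targets that Zhang et al.\ recently introduced for
automated market makers. The lower bound holds for randomized mechanisms, a
single slot, equal budgets, and small bids. For AdWords with an arbitrary
private bid on every query, we show that the optimal truthful ratio is
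$\Theta(\sqrt n)$, in contrast with the ratio $e/(e-1)$ that is attainable
without incentives.
\end{abstract}

\tableofcontents

\section{Introduction}

A search engine sells advertising one query at a time. It must decide which ads
to show before it sees the next query, and different queries interest different
advertisers. Each advertiser has a budget, which ties these decisions together,
and a private value, which she will misreport if doing so pays.

\paragraph{Two partial solutions.}
The AdWords algorithm of Mehta, Saberi, Vazirani, and Vazirani~\cite{msvv}
handles online arrivals and budgets. For small bids, it is
$e/(e-1)$-competitive for the sum of the bidders' values, each capped at the
bidder's budget. This objective is now called \emph{liquid
welfare}~\cite{liquid}. However, the algorithm takes the bids at face value.

Clinching auctions handle budgets and incentives. The adaptive clinching auction
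of Dobzinski, Lavi, and Nisan~\cite{dln} is truthful and Pareto optimal for
identical goods and public budgets. It extends to every
polymatroid~\cite{polyhedral}, and hence to multiple keywords and multiple
slots. However, this extension needs the entire supply in advance.

\paragraph{The online supply conjecture.}
Goel, Mirrokni, and Paes Leme~\cite{online} asked whether an efficient truthful
mechanism can cope with budgets and online supply at once. For identical goods
they showed that it can: the allocations and payments of adaptive clinching only
grow when supply is added. They then defined online supply for general
environments and singled out two applications.
\begin{enumerate}
\item \textbf{Matching constraints.} Each query can be assigned only to a subset
of the bidders.
\item \textbf{Multiple slots.} Each query has several slots, and a bidder may
occupy at most one of them.
\end{enumerate}
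They conjectured that their theorem extends to these models, and named this as
their main open problem. As far as we know, the approximate version has also
remained open. Dividing every query equally is $n$-competitive for liquid
welfare, and we know of no better truthful guarantee for heterogeneous queries.

\subsection{Our Results and Contributions}

We answer both the exact and the approximate question. As in~\cite{online}, our
main model has \emph{pay-per-click} bidders, each with one private value per
click.

\paragraph{Our main result.}
On the positive side, we prove the following.

\begin{theorem}[Truthful online clinching]\label{thm:main}
For $n$ pay-per-click bidders with arbitrary budgets, click-through rates, and
polymatroid constraints on each query, there is a deterministic truthful online
mechanism that is $(\frac12+O(n^{-1/16}))\sqrt n$-competitive for liquid
welfare. It charges as it allocates and never issues a refund. Moreover, no
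bidder gains by underreporting her budget.
\end{theorem}

\paragraph{Optimality of the guarantee.}
The ratio cannot be improved, even in its leading constant.

\begin{theorem}[Matching lower bound]\label{thm:lower}
For every $n$, every randomized online mechanism that is truthful in expectation
has competitive ratio greater than $\frac12\sqrt n$. This holds for single-slot
queries with matching constraints, equal public budgets, arbitrarily small bids,
and deferred payments.
\end{theorem}

For matching constraints, removing any one of the three difficulties leaves a
constant ratio. Without incentives one can run the AdWords algorithm, and
without budgets a second-price auction per query. Offline, polyhedral clinching
is a $2$-approximation~\cite{sato}.

Nor can we replace liquid welfare by Pareto optimality. The next theorem uses
the more permissive of the two models in~\cite{online}, which allows deferred
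payments and constrains only the cumulative allocation.

\begin{theorem}[The online supply conjecture is false]\label{thm:pareto}
In the weak online supply model with public budgets, no truthful mechanism is
Pareto optimal for matching constraints, even with four bidders. The same holds
for multiple slots, even with eight bidders and identical queries.
\end{theorem}

\paragraph{General bids.}
In the model of Mehta et al., a bidder's values for different queries may be
unrelated. Theorem~\ref{thm:lower} applies to that model too. A second mechanism
matches it up to a constant factor, which we do not determine.

\begin{theorem}[AdWords with general private bids]\label{thm:general}
Suppose that budgets are public and that each bidder has a separate private
value for each query. There is a deterministic truthful online mechanism without
refunds that is $48\lceil\sqrt n\,\rceil$-competitive. Hence the optimal ratio
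is $\Theta(\sqrt n)$.
\end{theorem}

\paragraph{Connections to target-based clinching.}
We borrow two notions from the work of Zhang et al.~\cite{target} on Sybil-proof
automated market makers. They replace the fixed supply of a clinching auction by
a \emph{target} that depends on the state of the auction. They compare two runs
through the \emph{mark-to-market gain}, the value of a bidder's holdings at the
clock price minus her payment. Their results cover online supply of identical
goods, but they do not consider heterogeneous queries.

We give every bidder a target of her own. Comparing the gains in two consecutive
runs shows that the second can always be reached from the first using only the
new query. This takes care of incentives, budgets, and online feasibility, and
leaves the choice of target. Ours limits the share of a query that a bidder may
take, and it tightens the limit as the auction secures more welfare. The same
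gain also drives the proof of Theorem~\ref{thm:pareto}.

\subsection{Additional Related Work}

\paragraph{Clinching and liquid welfare.}
Clinching is due to Ausubel~\cite{ausubel}. Budget underreporting was analyzed
by Bhattacharya et al.~\cite{bcmx}. Offline clinching auctions for matching
markets and for multiple slots appear in~\cite{fiat,colini}. For one divisible
good sold offline, Dobzinski and Paes Leme~\cite{liquid} gave a truthful
$2$-approximation to liquid welfare, which Lu and Xiao~\cite{luxiao} improved.
Dobzinski and Paes Leme also proved a lower bound of $4/3$ by raising one bid
until two bidders look alike. Our lower bound applies that idea at many scales,
on a randomly ordered triangular instance in the style of Karp, Vazirani, and
Vazirani~\cite{kvv}.

\paragraph{Truthful online allocation.}
Babaioff, Blumrosen, and Roth~\cite{bbr} prove lower bounds for identical online
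goods when bidders have capacities instead of budgets. Feldman et
al.~\cite{matching} study unit-demand bidders and heterogeneous online items.
With public edges and deferred payments, they obtain the ratio $e/(e-1)$
truthfully. Theorem~\ref{thm:lower} shows that this has no analogue for budgets.
Eden, Feldman, and Vardi~\cite{efv} treat budgeted bidders who themselves arrive
online.

\section{Definitions}

\subsection{Queries and Mechanisms}

The bidders form a set $N$ of size $n$, and bidder $i$ has budget $B_i>0$. We
write $x(S)=\sum_{i\in S}x_i$, and $e_i$ for the $i$-th unit vector. A monotone
submodular function $f$ with $f(\emptyset)=0$ defines the polymatroid
$P(f)=\{\xi\ge0:\xi(S)\le f(S)\text{ for all }S\}$. A \emph{query} is a set of
feasible click vectors
\[
 Q=\{(c_i\xi_i)_{i\in N}:\xi\in P(f)\},
\]
where the $c_i\ge0$ are click-through rates. It is convex and downward closed.
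The most that $i$ can receive is $a_i=c_if(\{i\})$, and $a_ie_i\in Q$.

Two examples have $c\equiv1$. A \emph{single-slot query open to $E\subseteq N$}
has $f(S)=1$ if $S$ meets $E$, and $f(S)=0$ otherwise. A \emph{query with slots}
$\alpha_1\ge\alpha_2\ge\cdots$ has $f(S)=\alpha_1+\dots+\alpha_{|S|}$, where
missing slots count as zero.

Queries $Q_1,Q_2,\dots$ arrive in adversarial order, each with its own $f$ and
$c$. Except in Appendix~\ref{app:general}, bidder $i$ has one private value
$v_i\ge0$ per click, which she reports at the start. After query $t$, a
mechanism announces a cumulative allocation $x^t$ and cumulative payments
$\pi^t$, with $x^0=\pi^0=0$. They depend only on the budgets, the reports, and
$Q_1,\dots,Q_t$. The mechanism is \emph{online} if $x^t-x^{t-1}\in Q_t$. It has
\emph{no refunds} if $\pi^t\ge\pi^{t-1}$.

The \emph{weak online supply model} of~\cite{online} asks only that
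$x^{t-1}\le x^t\in Q_1+\dots+Q_t$. Their \emph{strong} model also forbids
refunds. Theorems~\ref{thm:main}, \ref{thm:lower}, and~\ref{thm:general} concern
online mechanisms, as in the AdWords problem.

\subsection{Desired Properties}

\begin{definition}[Truthfulness]
A mechanism is \emph{truthful} if the following holds for every query sequence,
time $t$, bidder $i$, and fixed reports of the others. Every report leads to
$0\le\pi_i^t\le B_i$. The true report maximizes $v_ix_i^t-\pi_i^t$ and makes it
nonnegative. A randomized mechanism is \emph{truthful in expectation} if its
expected outcome is truthful.
\end{definition}

\begin{definition}[Competitive ratio]
The liquid welfare of $x$ is $\LW(x)=\sum_i\min\{B_i,v_ix_i\}$. Let $\OPT$ be
its maximum over $Q_1+\dots+Q_t$. A mechanism is \emph{$R$-competitive} if
$\OPT\le R\cdot\mathbb E[\LW(x^t)]$ on every instance and at every time $t$.
\end{definition}

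\begin{definition}[Pareto optimality~\cite{polyhedral,online}]
An outcome $(x,\pi)$ is \emph{Pareto optimal} in $P$ if no $x'\in P$ and real
vector $\pi'\le B$ weakly increase all bidders' utilities and the total payment,
with at least one strict increase. A mechanism is Pareto optimal if
$(x^t,\pi^t)$ is always Pareto optimal in $Q_1+\dots+Q_t$.
\end{definition}

\section{Warmup: Clinching Against a Growing Target}

\subsection{The One-Bidder Mechanism}

Consider one bidder with value $v$ and budget $B$. A \emph{target} is a
nondecreasing function $T:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$, where $T(p)$ is
the quantity released by the time a price clock reaches $p$. The clock rises
from $0$ to $v$. The bidder clinches each increment at the current price for as
long as she has money. This is a one-bidder form of the clock-indexed target
in~\cite{target}.

Formally, define the mark-to-market gain of the target and the cost of its first
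$z$ units by
\[
 \Gamma_T(p)=\int_0^pT(q)\,dq,\qquad
 C_T(z)=\sup_{p\ge0}\{pz-\Gamma_T(p)\}.
\]
The outcome is
\[
 x_T(v)=\max\{z\in[0,T(v)]:C_T(z)\le B\},\qquad \pi_T(v)=C_T(x_T(v)).
\]

\begin{lemma}[Mark-to-market form]\label{lem:form}
With $\inf\emptyset=\infty$, we have
\begin{equation}\label{eq:form}
\begin{aligned}
 x_T(v)&=\min\Bigl\{T(v),\ \inf_{0<p\le v}\frac{B+\Gamma_T(p)}p\Bigr\},\\
 \pi_T(v)&=\min\{B,\ vT(v)-\Gamma_T(v)\}.
\end{aligned}
\end{equation}
The quantity $x_T(v)$ maximizes $vz-C_T(z)$ over all $z\ge0$ with
$C_T(z)\le B$. Moreover, $\min\{B,vx_T(v)\}=\min\{B,vT(v)\}$.
\end{lemma}

\begin{proof}
The function $C_T$ is nondecreasing and $C_T(0)=0$. If $z\le T(v)$, then
$pz-\Gamma_T(p)$ is nonincreasing for $p\ge v$, so the supremum may be taken
over $[0,v]$. This gives the first formula. It also shows that $C_T$ is
$v$-Lipschitz on $[0,T(v)]$. For $z=T(v)$ the supremum is attained at $p=v$, and
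continuity gives the second formula.

If $x_T(v)=T(v)$, the utility is $\Gamma_T(v)$, which is at least $vz-C_T(z)$
for every $z$. Otherwise $\pi_T(v)=B$, and the affordable quantities form the
interval $[0,x_T(v)]$. By the Lipschitz bound, $vz-C_T(z)$ is nondecreasing on
this interval and $vx_T(v)\ge B$. The last two claims follow in either case.
\end{proof}

The next lemma compares two runs. It plays the role of the fill-shift bound
in~\cite{target}, but here the gap between the gains can be bounded directly.

\begin{lemma}[The effect of additional supply]\label{lem:shift}
Let $T$ and $D$ be targets. Then
\[
 x_T(v)\le x_{T+D}(v)\le x_T(v)+D(v),\qquad \pi_T(v)\le\pi_{T+D}(v).
\]
\end{lemma}

\begin{proof}
For $p\le v$ we have $0\le\Gamma_{T+D}(p)-\Gamma_T(p)\le pD(v)$. Hence both
terms of the first minimum in \eqref{eq:form} increase by an amount in
$[0,D(v)]$. In the second minimum, $vT(v)-\Gamma_T(v)$ increases by
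$vD(v)-\Gamma_D(v)\ge0$.
\end{proof}

\subsection{Abstract Target-Based Mechanism}

An \emph{offer rule} chooses a vector $D^t\in Q_t$ from the reports, the
budgets, and the first $t$ queries. It is \emph{admissible} if each $D_i^t$ is
nondecreasing in $v_i$ and in $B_i$. Bidder $i$'s target at time $t$ is
\[
 T_i^t(p)=\sum_{s\le t}D_i^s(p,v_{-i}).
\]
The \emph{target-based mechanism} lets $(x_i^t,\pi_i^t)$ be her one-bidder
outcome for this target.

\begin{proposition}\label{prop:abstract}
For an admissible offer rule, the target-based mechanism is truthful, online,
and has no refunds. No bidder gains by misreporting her value and underreporting
her budget. The liquid welfare at time $t$ is
$\sum_i\min\{B_i,\,v_i\sum_{s\le t}D_i^s\}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:shift} gives $0\le x^t-x^{t-1}\le D^t$ and $\pi^t\ge\pi^{t-1}$,
and $Q_t$ is downward closed. A bidder's target $T$ does not depend on her value
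report. A smaller budget report replaces it by some $T'\le T$, so that
$C_{T'}\ge C_T$. Every deviation therefore yields a quantity $z$ at a payment
between $C_T(z)$ and her true budget. By Lemma~\ref{lem:form}, this is no better
than the truthful outcome, and neither is $z=0$. The same lemma gives the
welfare formula.
\end{proof}

\section{Full Online Clinching Mechanism}

It remains to choose the offers. The difficulty comes from bidders whose value
received already exceeds their budget. They add nothing more to liquid welfare,
yet monotonicity prevents us from turning them away for bidding high. We
therefore cap each bidder's share of a query, so that such bidders cannot fill
it. The more of them there are, the smaller the caps must be, but the more
welfare we have already secured. Our target follows this tradeoff.

\subsection{Parameters and State}

For $n\le4$, offer $a_i/n$ to every bidder. For $n\ge5$, set
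\[
 \varepsilon=n^{-1/16},\qquad \theta=2/\sqrt n,\qquad
 L=\varepsilon^2n,\qquad k=\lfloor n^{9/16}\rfloor .
\]
These choices satisfy
\begin{equation}\label{eq:params}
 \theta\le\varepsilon<1,\qquad 1/k\le\varepsilon\theta,\qquad
 kn\le\varepsilon(\varepsilon L)^2,\qquad \theta^2L=4\varepsilon^2 .
\end{equation}
Let $a_i^t$ be the most that $i$ can receive from $Q_t$. The state at time $t$
is the vector
\[
 z_i^t=\min\Bigl\{B_i,\ \frac{v_i}L\sum_{s\le t}a_i^s\Bigr\}.
\]
Let $Z^t$ be the sum of its entries, and let $\Lambda^t$ be the sum of its $k$
largest entries. Define $\Lambda_{-i}^t$ in the same way after replacing $z_i^t$
by zero. The \emph{high} bidders are those in $F^t=\{i:z_i^t=B_i\}$.

\subsection{Caps and Offers}

Bidder $i$'s cap at time $t$ is
\[
 y_i^t=(1-\varepsilon)\min\Bigl\{\theta,\
 \Bigl(\frac{B_i}{B_i+\Lambda_{-i}^t}-\frac1k\Bigr)_+\Bigr\}.
\]
Let $(f,c)$ describe $Q_t$. Visit the bidders in decreasing order of $c_iv_i$,
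breaking ties by index. Starting from $\xi=0$, raise each $\xi_i$ as far as the
constraints $\xi\in P(f)$ and $\xi_i\le y_i^tf(\{i\})$ allow. Put
$o_i^t=c_i\xi_i$. These constraints define a polymatroid, on which the greedy
algorithm is optimal~\cite{edmonds}. Hence
\begin{equation}\label{eq:greedy}
 o^t\in\operatorname{argmax}\{v\cdot x:\ x\in Q_t,\
 x_i\le y_i^ta_i^t\text{ for all }i\}.
\end{equation}
The offer combines a \emph{proportional part} and a \emph{greedy part}:
\begin{equation}\label{eq:offer}
 D_i^t=\varepsilon\,\frac{z_i^t}{Z^t}\,a_i^t+(1-\varepsilon)\,o_i^t,
\end{equation}
where $0/0=0$. Our mechanism is the target-based mechanism for this rule.

\section{Proofs for the Online Clinching Mechanism}

We first verify admissibility. We then show that the proportional part secures
welfare close to $\Lambda$, and that this pays for what the caps cost the greedy
part.

\subsection{The Offer Rule Is Admissible}

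\begin{lemma}\label{lem:admissible}
Equation \eqref{eq:offer} defines an admissible offer rule.
\end{lemma}

\begin{proof}
The vector $D^t$ is a convex combination of $o^t$, $0$, and the points
$a_i^te_i$, so it lies in $Q_t$. Now increase $v_i$ or $B_i$. This weakly raises
$z_i^t$ and leaves the other entries fixed, so $z_i^t/Z^t$ does not fall. It
weakly raises $y_i^t$, weakly lowers every other cap, and can only shrink the
set of bidders visited before $i$. We show that none of these changes lowers
$\xi_i$.

For $u\ge0$, Edmonds' theorem~\cite{edmonds} says that every maximal vector
$\xi\in P(f)$ with $\xi\le u$ has coordinate sum
\[
 \rho(u)=\min_{S\subseteq N}\{f(S)+u(N\setminus S)\}.
\]
Let $u$ list the bounds $y_j^tf(\{j\})$ of the bidders visited before $i$, with
zeros elsewhere, and let $\delta=y_i^tf(\{i\})$. Then
$\xi_i=\rho(u+\delta e_i)-\rho(u)$, which is nondecreasing in $\delta$. For
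$u'\le u$, let $S$ attain $\rho(u)$ and let $S'$ attain $\rho(u'+\delta e_i)$.
Use $S\cup S'$ to bound $\rho(u+\delta e_i)$, and $S\cap S'$ to bound
$\rho(u')$. Submodularity of $f$ and a comparison of each coordinate give
\[
 \rho(u+\delta e_i)+\rho(u')\le\rho(u)+\rho(u'+\delta e_i).
\]
Thus $\xi_i$ is nonincreasing in $u$.
\end{proof}

\subsection{The Welfare Certificate}

Fix a finite query sequence. From now on, $z_i,Z,\Lambda,y_i$ without a
superscript refer to the last query. The state grows with time, so $Z^t\le Z$
and $y_i^t\ge y_i$. Let $G$ be the liquid welfare of the proportional parts
alone.

\begin{lemma}\label{lem:certificate}
$\Lambda\le(1+\varepsilon)G$.
\end{lemma}

\begin{proof}
We may assume $Z>0$. Put $\mu=\varepsilon L\le n$. Since
$v_ia_i^t\ge L(z_i^t-z_i^{t-1})$, bidder $i$ values her proportional parts at
no less than
\[
 \frac\mu Z\sum_tz_i^t(z_i^t-z_i^{t-1})\ge\frac{\mu z_i^2}{2Z}.
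\]
Also $B_i\ge z_i$. Hence, for every $\beta\in[0,1]$, her contribution to $G$ is
at least
\[
 \min\Bigl\{z_i,\frac{\mu z_i^2}{2Z}\Bigr\}
 \ge\beta z_i-\frac{\beta^2Z}{2\mu}.
\]
Summing over all bidders with $\beta=\mu/n$ gives $G\ge\mu Z/(2n)$. Summing over
the $k$ largest entries with $\beta=1$ gives $G\ge\Lambda-kZ/(2\mu)$. Therefore
$\Lambda\le(1+kn/\mu^2)G$, and \eqref{eq:params} completes the proof.
\end{proof}

\subsection{The Value of the Greedy Part}

\begin{lemma}[High bidders leave room]\label{lem:room}
For every $t$, we have $y^t(F^t)\le1-\varepsilon$.
\end{lemma}

\begin{proof}
Suppose $F^t\ne\emptyset$, so that $\Lambda^t>0$. For $i\in F^t$ we have
$B_i=z_i^t$ and $B_i+\Lambda_{-i}^t\ge\Lambda^t$. Thus
$y_i^t\le(1-\varepsilon)(z_i^t/\Lambda^t-1/k)_+$. An entry outside the $k$
largest is at most $\Lambda^t/k$ and contributes zero. The $k$ largest entries
sum to $\Lambda^t$.
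\end{proof}

Let $H=\{i:v_i\sum_tD_i^t\ge B_i\}$ be the set of bidders who contribute their
whole budget to the mechanism's liquid welfare. Fix an optimal allocation
$\sum_tx^{*t}$ with $x^{*t}\in Q_t$, and put
\[
 \omega_i=\min\Bigl\{B_i,\ v_i\sum_tx_i^{*t}\Bigr\},\qquad
 U=\sum_{i\notin H}v_i\sum_to_i^t .
\]

\begin{lemma}[Exchange bound]\label{lem:exchange}
$U\ge\sum_{i\notin H}y_i\omega_i-4\varepsilon B(H)$.
\end{lemma}

\begin{proof}
Let $\eta=\theta/\varepsilon\le1$ and fix $t$. Define
\[
 o_i'=\begin{cases}
  o_i^t,&i\in H\cap F^t,\\
  (1-\eta)o_i^t,&i\in H\setminus F^t,\\
  y_i^tx_i^{*t},&i\notin H.
 \end{cases}
\]
This vector respects the caps in \eqref{eq:greedy}. By Lemma~\ref{lem:room} and
convexity, the vector $u=\varepsilon x^{*t}+\sum_{i\in F^t}y_i^ta_i^te_i$ lies
in $Q_t$. Since $o_i^t\le y_i^ta_i^t$ and $y_i^t\le\eta\varepsilon$, we have
$o'\le(1-\eta)o^t+\eta u$. Hence $o'\in Q_t$, and \eqref{eq:greedy} gives
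$v\cdot o^t\ge v\cdot o'$. That is,
\[
 \sum_{i\notin H}v_io_i^t\ \ge\
 \sum_{i\notin H}y_i^tv_ix_i^{*t}-\eta\sum_{i\in H\setminus F^t}v_io_i^t .
\]
Sum over $t$. The first term on the right totals at least
$\sum_{i\notin H}y_i\omega_i$. The times at which $i\notin F^t$ form an initial
segment, over which $\sum_tv_ia_i^t<LB_i$ and so
$\sum_tv_io_i^t\le\theta LB_i$. The subtracted term therefore totals at most
$\eta\theta L\,B(H)=4\varepsilon B(H)$.
\end{proof}

\subsection{The Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:abstract} and Lemma~\ref{lem:admissible} give everything
except the ratio. We first claim that every bidder satisfies
\begin{equation}\label{eq:tangent}
 y_i\omega_i\ge(1-\varepsilon)^2\theta\omega_i-\Lambda/n .
\end{equation}
We may assume $\omega_i>0$, and then $\Lambda>0$. Put
$\sigma=\omega_i/(\omega_i+\Lambda)$. Since $B_i\ge\omega_i$ and
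$\Lambda_{-i}\le\Lambda$, we have
$y_i\ge(1-\varepsilon)(\min\{\theta,\sigma\}-1/k)$. If $\sigma<\theta$, then
\[
 \sigma\omega_i=(1-\sigma)\frac{\omega_i^2}\Lambda
 \ge(1-\varepsilon)\frac{\omega_i^2}\Lambda
 \ge\theta\omega_i-\frac{\theta^2\Lambda}{4(1-\varepsilon)} .
\]
So the last expression is a lower bound on $\min\{\theta,\sigma\}\,\omega_i$ in
every case. Now \eqref{eq:tangent} follows from $\theta^2/4=1/n$ and
$1/k\le\varepsilon\theta$.

Let $\LW$ be the mechanism's liquid welfare. A bidder in $H$ contributes $B_i$,
which is at least her contribution to $G$. A bidder outside $H$ contributes the
full value of both parts of her offers. Hence $\LW\ge G+(1-\varepsilon)U$. Also
$B(H)\le\LW$, and so $\sum_{i\notin H}\omega_i\ge\OPT-\LW$.
Lemma~\ref{lem:exchange} and \eqref{eq:tangent} now give
\[
 \LW\ \ge\ \bigl[G-(1-\varepsilon)\Lambda\bigr]
 +(1-\varepsilon)^3\theta\,(\OPT-\LW)-4\varepsilon\,\LW .
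\]
The bracket is nonnegative by Lemma~\ref{lem:certificate}. Therefore
\[
 \OPT\le\Bigl(1+\frac{1+4\varepsilon}{(1-\varepsilon)^3}\cdot
 \frac{\sqrt n}2\Bigr)\LW .\qedhere
\]
\end{proof}

\section{Impossibility of a Better Competitive Ratio}

In each stage of the following instance, one bidder is about to leave and needs
the whole supply of the stage. By raising her bid, she can become
indistinguishable from about $\sqrt n$ others. Monotonicity then limits her to
an equal share.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use only one consequence of truthfulness: on each fixed query sequence, a
bidder's final expected allocation is nondecreasing in her bid~\cite{myerson}.

Let $m=\lfloor\sqrt n\rfloor$, let $M$ be a large integer, and give every bidder
budget $1$. Choose a uniformly random sequence of distinct bidders
$i_1,\dots,i_{n-m}$. Bidder $i_s$ has value $M^{-s}$, and the other $m$ bidders
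have value $1$. All queries have a single slot. Stage $0$ consists of $m$
queries open to everyone. For $s=1,\dots,n-m$, stage $s$ consists of $M^s$
queries open to $N\setminus\{i_1,\dots,i_{s-1}\}$. Dividing stage $0$ among the
bidders of value $1$ and giving stage $s$ to $i_s$ shows that $\OPT=n$.

Fix $s\ge1$ and condition on all $i_r$ with $r\ne s$. This determines the
queries through stage $s$, and $i_s$ is uniform in the set $J$ of the remaining
$m+1$ bidders. Let $\bar x$ be the expected allocation through stage $s$ when
every member of $J$ bids $1$ and the others bid their values. This vector does
not depend on $i_s$. Moreover,
\[
 \bar x(J)\le m+M+\dots+M^s\le(1+n/M)M^s .
\]
Whatever she bids, $i_s$ receives nothing after stage $s$. If she bid $1$, her
final expected allocation would thus be $\bar x_{i_s}$. By monotonicity she
receives no more at her true value. Averaging over $i_s\in J$, her expected
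value is at most $(1+n/M)/(m+1)$.

The expected liquid welfare is therefore at most
\[
 m+\frac{(n-m)(1+n/M)}{m+1}\ \xrightarrow{M\to\infty}\
 \frac{m^2+n}{m+1}<2\sqrt n .
\]
For large $M$, some instance in the support has ratio above $\sqrt n/2$. To make
the bids small, split each query into many copies with proportionally smaller
click-through rates. The argument is unchanged.
\end{proof}

\begin{remark}
These instances have exponentially many queries and an exponential range of
values. We determine the optimal ratio as a function of $n$ only, and not as a
function of those two parameters.
\end{remark}

\section{Impossibility of Pareto Optimality}

In this section $c\equiv1$. The cumulative feasible set is then $P(f)$, where
$f$ is the sum of the functions of the queries so far~\cite{edmonds}. Fix a
truthful, Pareto optimal mechanism. We show that new supply forces it to reduce
some bidder's allocation. The new supply absorbs the money of one bidder, which
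lowers the prices paid by a second. The second bidder then spends her savings on
clicks that a third already holds.

\subsection{Basic Consequences}

A bidder is \emph{exhausted} if she pays her whole budget. Fix a time and the
other reports, and let $(x_i(p),\pi_i(p))$ be bidder $i$'s outcome when she bids
$p$. Her mark-to-market gain and her \emph{wealth} are
\[
 \Gamma_i(p)=px_i(p)-\pi_i(p),\qquad W_i(p)=\frac{B_i+\Gamma_i(p)}p .
\]
For clinching auctions, $W_i$ is the wishful allocation of~\cite{online} and the
wealth used in~\cite{target}. We apply it to an arbitrary truthful mechanism.

\begin{fact}[Wealth bounds]\label{fact:wealth}
The function $x_i$ is nondecreasing and $\Gamma_i(p)=\int_0^px_i$. For $0<q<v$:
\begin{enumerate}
\item[(a)] $x_i(v)\le W_i(q)$.
\item[(b)] If, at every bid slightly above $q$, bidder $i$ is exhausted or
receives at least $d$, then $x_i(v)\ge\min\{d,W_i(q)\}$.
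\end{enumerate}
\end{fact}

\begin{proof}
The first sentence is Myerson's lemma~\cite{myerson}, since $\pi_i(0)=0$. The
budget constraint says that $x_i\le W_i$, with equality exactly when $i$ is
exhausted. The function $W_i$ is locally absolutely continuous, and
$W_i'=(x_i-W_i)/p\le0$ almost everywhere. This proves (a). For (b), let
$p\downarrow q$ in $x_i(v)\ge x_i(p)\ge\min\{d,W_i(p)\}$.
\end{proof}

A set $S$ is \emph{tight} if $x(S)=f(S)$. Every $i$ in a tight set $S$ has
$x_i\ge f(S)-f(S-i)$. The next lemma comes from~\cite{polyhedral}. We include
its proof, and we use it below without further reference.

\begin{lemma}[Tight-set priority]
If $v_i>0$ and $i$ is not exhausted, then $i$ lies in a tight set whose members
all bid at least $v_i$.
\end{lemma}

\begin{proof}
If no tight set contained $i$, she could be given more for free. By
submodularity, tight sets are closed under intersection. Let $S$ be the smallest
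one containing $i$, and suppose that $j\in S$ has $v_j<v_i$. Then $x_j>0$, since
otherwise $S-j$ would be tight. Every tight set containing $i$ contains $j$, so
a small quantity $\delta$ can be moved from $j$ to $i$. Having $i$ pay
$v_j\delta$ to $j$ makes this a Pareto improvement.
\end{proof}

\subsection{Matching Constraints}

\begin{proof}[Proof of Theorem~\ref{thm:pareto}, first part]
Take four bidders with $v=(1,2,4,3)$ and $B=(20,2,3,20)$. The first query is
open to $\{2,3\}$, the second to $\{3,4\}$, and the next three to $\{1,2\}$.
Bidders $1$ and $4$ always bid their values, so they are never exhausted. Bids
that we do not specify are truthful.

\emph{After two queries.} The total supply is $2$. If bidder $3$ bids below $3$,
then $\{4\}$ is tight, so $x_4=1$ and $x_3\le1$. Suppose she bids below $2$.
Then either bidder $2$ is exhausted and $x_2\ge B_2/v_2=1$, or one of $\{2\}$
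and $\{2,4\}$ is tight and $x_2=1$. In both cases $x_3=0$. Hence
$\Gamma_3(3)\le1$, and Fact~\ref{fact:wealth}(a) gives $x_3(4)\le4/3$. At the
true profile $\{4\}$ or $\{3,4\}$ is tight, so $x_4\ge2/3$.

\emph{After five queries.} Let bidder $3$ bid $p\in(1,2)$. If bidder $2$ bids
below $1$, then bidder $1$ lies in a tight set that excludes $2$. So $x_1=3$ and
$x_2\le1$. Thus $W_2(1)\le3$, and $x_2\le3$ at her true bid.

Suppose that bidder $3$ is not exhausted and $x_3<1$. She lies in a tight set
$S\subseteq\{2,3,4\}$, and $x_4\le1$. If $2\notin S$, then $x(S)<2=f(S)$. If
$2\in S$, then $x(S)<5=f(S)$. Both are contradictions. By
Fact~\ref{fact:wealth}(b), she therefore receives at least $1$ at every bid
above $1$, and so $W_3(3)\ge5/3$. At bids above $3$ she is exhausted or receives
$2$. A second use of Fact~\ref{fact:wealth}(b) gives $x_3(4)\ge5/3$. Since
$f(\{3,4\})=2$, we get $x_4\le1/3$ at the true profile.

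Bidder $4$'s cumulative allocation has decreased, which the weak model forbids.
\end{proof}

If refunds are forbidden, any nontrivial overlap between two keywords suffices.

\begin{proposition}
Let $E$ and $E'$ be distinct intersecting sets of at least two bidders each. For
suitable budgets, no truthful mechanism in the strong online supply model is
Pareto optimal on all sequences of single-slot queries open to $E$ or to $E'$.
\end{proposition}

\begin{proof}
By symmetry, assume that some $h\in E'\setminus E$ exists. Choose
$i\in E\cap E'$ and $r\in E-i$. Let $(v_r,v_i,v_h)=(1,2,3)$, with all other
values zero. Let $B_i=2$, with all other budgets $20$.

Start with one query open to $E'$. If $h$ bids below $2$, then $i$ receives all
of it, whether or not she is exhausted. If $h$ bids in $(2,3]$, then $h$
receives it. So $h$ pays $2$ at the true profile.

Add three queries open to $E$, and let $h$ bid $p\in(1,2)$. If $i$ bids below
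$1$, then $x_h=1$ and $x_r\ge3$, so $x_i=0$. Hence $x_i(2)\le W_i(1)=2$. At
$i$'s true bid we thus have $x_h+x_i\le3<f(\{h,i\})$, so $\{h\}$ is tight. It
follows that $h$ receives $1$ at every bid above $1$, and now pays at most $1$.
\end{proof}

\subsection{Multiple Slots}

With identical queries, each new query also directly benefits the bidder whose
allocation we want to reduce. We outweigh this benefit by exhausting five
bidders at once.

\begin{proof}[Proof of Theorem~\ref{thm:pareto}, second part]
Every query has the seven slots $(1.1,\,1.05,\,1,\,1,\,1,\,1,\,1)$. There are
eight bidders:
\[
\begin{array}{l|cccc}
 & r & \text{each of five bidders in }J & h & g\\ \hline
 \text{value} & 1 & 4 & 5 & 6\\
 \text{budget} & 1000 & 101 & 1000 & 120
\end{array}
\]
Consider the outcome after $s\in\{100,101\}$ queries. Then $f(S)=1.1s$ for
$|S|=1$, $f(S)=(|S|+0.15)s$ for $2\le|S|\le7$, and $f(N)=7.15s$. Bidders $r$ and
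$h$ always bid their values and are never exhausted. Put $I=J\cup\{g\}$. When
all members of $I$ bid below $5$, the following hold.
\begin{enumerate}
\item[(i)] \emph{$x_h=1.1s$, and every nonempty tight set contains $h$.} The set
$\{h\}$ is tight, while adding $h$ to a nonempty set raises $f$ by at most
$1.05s$.
\item[(ii)] \emph{A member of $I$ who bids above $1$ receives at least $s$.} If
she is not exhausted, she lies in a tight set without $r$ and so receives at
least $s$. Apply Fact~\ref{fact:wealth}(b) with $q=1$, where her wealth is at
least $101$.
\item[(iii)] \emph{If one member of $I$ bids below $1$ and the others bid above
$1$, she receives nothing.} Bidder $r$ lies in a tight set $S$ that excludes
her. By (i) it contains $h$, so $x(S)=(|S|+0.15)s$. By (ii), the other $7-|S|$
bidders take the rest of the supply.
\item[(iv)] \emph{If all members of $I$ bid above $1$, then $x_j\le101$ for all
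$j\in J$.} Indeed, (iii) gives $W_j(1)=101$.
\end{enumerate}

\emph{After $100$ queries.} Let $g$ bid $p\in(1,4)$, and let one $j\in J$ bid
$q\in(p,4)$. If $j$ is exhausted, then (ii) gives
\[
 x_j=W_j(q)\ge\frac{101+100(q-1)}q=100+\frac1q .
\]
Otherwise $j$ lies in a tight set $S\subseteq J\cup\{h\}$. By (i),
$x(S\cap J)=100|S\cap J|+5$, and then (iv) gives $x_j\ge101$. Letting
$q\downarrow p$ and using monotonicity, we see that each $j\in J$ receives at
least $100+1/p$ when all of $J$ bid $4$. Therefore $x_g(p)\le105-5/p$ on
$(1,4)$.

Also $x_g(p)=0$ for $p<1$ by (iii), and $x_g(p)\le105$ for $p<5$ by (i). Thus
\[
 \Gamma_g(5)\le420-5\ln4,\qquad x_g(6)\le W_g(5)\le108-\ln4 .
\]
At the true profile $\{h\}$ or $\{g,h\}$ is tight, so
\[
 x_h\ge\min\{110,\ 215-108+\ln4\}>108.38 .
\]

\emph{After $101$ queries.} Let $g$ bid $p\in(1,4)$. By (iv), $x_j\le s$ for
every $j\in J$. If $g$ is not exhausted, she lies in a tight set that contains
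$h$ and excludes $r$. Hence $x_g\ge1.05s=106.05$. Since $W_g(1)\ge120$,
Fact~\ref{fact:wealth}(b) gives $x_g\ge106.05$ at every bid above $1$.
Consequently,
\[
 W_g(5)\ge\frac{120+4\cdot106.05}5=108.84 .
\]
At bids above $5$, bidder $g$ is exhausted or receives $111.1$. So
$x_g(6)\ge108.84$ by Fact~\ref{fact:wealth}(b). At the true profile,
\[
 x_h\le f(\{g,h\})-108.84=217.15-108.84=108.31 .
\]
The last query has reduced the cumulative allocation of $h$, a contradiction.
\end{proof}

\appendix

\section{AdWords with General Private Bids}\label{app:general}

Bidder $i$ now has a private value $b_i^t\ge0$ per click of query $t$, which she
reports when the query arrives. In the definitions of truthfulness and liquid
welfare, $v_ix_i^t$ becomes $\sum_{s\le t}b_i^s(x_i^s-x_i^{s-1})$. A deviation
may change her entire sequence of bids. Restricting to $b_i^t=v_i$ shows that
Theorem~\ref{thm:lower} still applies.

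Clicks from different queries are no longer interchangeable, so one target per
bidder does not suffice. Instead, the state of the auction selects the VCG
auctions in which a bidder takes part. Each bidder's view of the state ignores
her own bids. As in consensus estimates~\cite{consensus}, geometric rounding
makes these views nearly agree.

\subsection{The Mechanism}

Let $K=\lceil\sqrt n\,\rceil$ and $\gamma=1/(5K)$. Partition the bidders into at
most $K$ groups of size at most $K$, independently of their bids. We describe
the mechanism for one group.

Spread query $t$ over the time interval $[t-1,t)$. For $\tau$ in this interval
and a subset $S$ of the group, define
\[
 w_S(\tau)=\max_{x\in\gamma Q_t}\sum_{j\in S}b_j^tx_j,\qquad
 V_S(\tau)=\int_0^\tau w_S .
\]
Both are monotone and subadditive in $S$. The \emph{VCG auction on $S$} chooses
a maximizer $x^S$, fixed throughout the interval. It charges $i\in S$ the amount
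$w_{S-i}-\sum_{j\in S-i}b_j^tx_j^S$, which lies in $[0,w_{S-i}]$. It is truthful
and gives $i$ utility $w_S-w_{S-i}\ge0$.

Let $\lambda_0$ be one third of the smallest budget in the group. For integers
$\ell\ge0$, let $\lambda_\ell=4^\ell\lambda_0$, and let $S_\ell$ consist of the
members with $B_j\ge3\lambda_\ell$. The \emph{level} and bidder $i$'s
\emph{view} of it are
\[
 \ell(\tau)=\min\{\ell:V_{S_\ell}(\tau)<\lambda_\ell\},\qquad
 \ell_i(\tau)=\min\{\ell:V_{S_\ell-i}(\tau)<\lambda_\ell\}.
\]
Both are finite and nondecreasing in $\tau$, and $\ell_i\le\ell$. At time
$\tau$, bidder $i$ takes part in the auctions on $S_{\ell_i}$ and
$S_{\ell_i+1}$, provided she belongs to the set in question. She accrues her
allocation and payment from them as rates. Each auction uses the bids of all
members of its set, and it discards the shares of those who do not take part.

\subsection{Incentives, Feasibility, and Welfare}

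Say that $i$ \emph{lags} at time $\tau$ if $\ell_i(\tau)\le\ell(\tau)-2$.

\begin{lemma}\label{lem:lag}
At any time, at most one member of the group lags.
\end{lemma}

\begin{proof}
Write $\ell=\ell(\tau)$. If $i$ lags, then
$V_{S_{\ell-1}-i}\le V_{S_{\ell_i}-i}<\lambda_{\ell-2}$. If two bidders lagged,
subadditivity would give $V_{S_{\ell-1}}<2\lambda_{\ell-2}<\lambda_{\ell-1}$.
This contradicts the minimality of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Incentives and budgets.} A bidder's reports do not affect which auctions
she takes part in, and each auction is truthful with nonnegative charges. While
$\ell_i=\ell$, she pays at rate at most $2w_{S_\ell-i}$, and so at most
$2\lambda_\ell$ in total. She pays nothing during this period unless
$\lambda_\ell\le B_i/3$. Her overall payment is thus at most $8B_i/9$, whatever
she reports.

\emph{Feasibility.} Bidders who do not lag use only the levels $\ell-1$, $\ell$,
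and $\ell+1$. By Lemma~\ref{lem:lag}, each group uses at most five auctions at a
time. The total allocation rate therefore lies in $5K\gamma Q_t=Q_t$, and so
does its average over $[t-1,t)$.

\emph{Welfare.} Let $\LW_0$ and $\OPT_0$ be the group's contributions to the
liquid welfare of the mechanism and of a fixed optimal allocation. Let $R$ be
the final level. If $R=0$, everyone always takes part in the auction on $S_0$.
Its total value $V_{S_0}$ is below every budget, so
$\LW_0\ge V_{S_0}\ge\gamma\,\OPT_0$.

Suppose $R\ge1$, and put $S=S_{R-1}$ and $\lambda=\lambda_{R-1}$. Members
outside $S_R$ have budgets below $12\lambda$. Members of $S_R$ have total value
at most $V_{S_R}/\gamma<20K\lambda$ in any allocation. Hence
$\OPT_0\le32K\lambda$.

Consider the time interval during which $\lambda/4\le V_S<\lambda$. Throughout
it, every $\ell<R-1$ satisfies $V_{S_\ell}\ge V_S\ge\lambda_\ell$, so the level
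is exactly $R-1$. Let $\nu_j$ be the value of $j$'s share in the auction on $S$
over this interval. Then $\sum_{j\in S}\nu_j=3\lambda/4$ and $\nu_j\le B_j$.
A member of $S$ receives her share whenever she does not lag.

Anyone who lags during the interval also lags at its start, so there is at most
one such bidder $i$. Suppose $i\in S$. While she lags, she takes part in the
auction on $S_{\ell_i}\supseteq S$, where she receives value at rate at least
\[
 w_{S_{\ell_i}}-w_{S_{\ell_i}-i}\ \ge\ b_i^tx_i^S-w_{S_{\ell_i}-i}.
\]
The subtracted term integrates to at most
$\sum_{\ell\le R-3}\lambda_\ell\le\lambda/12$. Therefore
$\LW_0\ge3\lambda/4-\lambda/12=2\lambda/3$, and $\OPT_0\le48K\,\LW_0$. Summing
over the groups completes the proof.
\end{proof}

\end{document}
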